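\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,float}

\newtheorem{defi}{Definition}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1}\enspace}{$\quad\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf Strongly regular graphs from the orthogonal group $O^-(6,2)$ and related infinite families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Crnkovi\'c, Rukavina and \v Svob found all strongly regular graphs with at most 600 vertices on which $O^-(6,2)$ acts transitively. We prove that their list remains complete up to 1079 vertices, that this bound is best possible, and that any further graph has one of eight possible orders. We show that their graph with parameters $(540,224,88,96)$ is the first member of an infinite family of vertex-transitive strongly regular graphs, and we give a computer-free construction of a graph with parameters $(540,187,58,68)$. Finally, we place $(216,40,4,8)$ and $(540,187,58,68)$ in a common series of parameter sets, and prove that infinitely many further members of this series are realized.
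\end{abstract}

\noindent{\bf AMS classification numbers:} 05E30, 05E18, 05B15.

\section{Introduction}

Background on strongly regular graphs can be found in \cite{bvm}, and on the groups used here in \cite{atlas,carter}. Throughout, $G$ is the simple group $O^-(6,2)=U(4,2)=S(4,3)=O(5,3)$ of order 25920.

We write SRG$(v,k,\lambda,\mu)$ for a strongly regular graph with these parameters. Such a graph is primitive if it is connected and has a connected complement. Its eigenvalues $k>r>-m$ then satisfy
\begin{equation}\label{basic}
\mu=k-rm,\qquad \lambda=\mu+r-m,\qquad (k-r)(k+m)=\mu v .
\end{equation}
Conversely, a regular graph with only two eigenvalues on the orthogonal complement of the all-one vector is strongly regular.

Crnkovi\'c, Rukavina and \v Svob \cite{crs} determined by computer the primitive strongly regular graphs with at most 600 vertices on which $G$ acts transitively. Their search produced the first graphs with parameters $(216,40,4,8)$ and $(540,187,58,68)$, and a new graph with parameters $(540,224,88,96)$. A geometric description of the graph on 216 vertices was later given in \cite{cps}.

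In Section \ref{groups} we extend this classification to its largest range of validity, $v\le1079$. We then construct, for every $n\ge2$, a strongly regular graph with a transitive action of $S(2n,3)$ that has the parameters of the unitary graph $NU(2n,3)$ but is not isomorphic to it. The case $n=2$ is the new SRG$(540,224,88,96)$ of \cite{crs}, and a variation of the construction gives an SRG$(540,187,58,68)$. In Section \ref{arrays} we obtain infinite families whose parameters are, as far as we know, new. One of them uses the SRG$(216,40,4,8)$ as an ingredient.

We rely on \cite{crs} for the range $v\le600$. None of our own proofs uses a computer.

\section{SRGs from groups}\label{groups}

\subsection{SRGs from $O^-(6,2)$}

\begin{tm}[\cite{crs}]\label{old}
Up to isomorphism and complementation, $G$ acts transitively on exactly twelve primitive strongly regular graphs with $v\le600$. There is one graph for each of the parameter sets $(27,10,1,5)$, $(36,15,6,6)$, $(45,12,3,3)$, $(120,56,28,24)$, $(135,64,28,32)$, $(216,40,4,8)$, and there are two for each of $(40,12,2,4)$, $(540,187,58,68)$, $(540,224,88,96)$. One of the last two is $NU(4,3)$.
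\end{tm}

\begin{tm}\label{main}
Theorem \ref{old} holds with $600$ replaced by $1079$, and fails with $600$ replaced by $1080$. Every primitive strongly regular graph with more than $600$ vertices on which $G$ acts transitively has
$$v\in\{1080,\ 1296,\ 2160,\ 3240,\ 4320,\ 5184,\ 6480,\ 8640\}.$$
\end{tm}

We need four lemmas. The first is well known.

\begin{lem}\label{prime}
If a primitive strongly regular graph has $v$ vertices, then $v-1$ is not prime.
\end{lem}
\begin{pf}
Otherwise $k$ and $v-1-k$ are coprime, and $\mu(v-1-k)=k(k-1-\lambda)$ shows that $k$ divides $\mu$. But $0<\mu<k$.
\end{pf}

\begin{lem}\label{params}
Up to complementation, a primitive strongly regular graph on $960$ vertices has parameters as in Table \ref{tb:960}.
\end{lem}

\begin{table}[H]
\begin{center}\begin{footnotesize}
\begin{tabular}{|c||r|r|r|r|r|r|r|r|}
\hline
$k$&126&137&154&245&273&274&364&392\\
$\lambda$&6&28&38&40&76&98&108&148\\
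$\mu$&18&18&22&70&78&70&156&168\\
\hline
$r$&6&17&22&5&13&34&4&8\\
$m$&18&7&6&35&15&6&52&28\\
\hline
\end{tabular}\end{footnotesize}
\caption{\footnotesize Parameter sets with $v=960$}\label{tb:960}
\end{center}
\end{table}

\begin{pf}
As $v$ is even, $r\ge1$ and $m\ge2$ are integers. By the previous proof $\gcd(k,959)$ is $137$ or $7$. In the first case $k=137\kappa$. In the second case $k/7$ divides $\mu$, so $rm=\kappa k/7$. In both cases $1\le\kappa\le6$, and complementation replaces $\kappa$ by $7-\kappa$. In both cases (\ref{basic}) becomes
$$(7r+\kappa)(7m-\kappa)=960\,\kappa(7-\kappa).$$
The solutions $(r,m)$ with $\kappa\le 3$ are
$$\begin{array}{ll}
\kappa=1:&(1,103),(2,55),(5,23),(9,13),(17,7),(41,3),\\
\kappa=2:&(2,86),(4,46),(14,14),(18,11),(34,6),(114,2),\\
\kappa=3:&(1,165),(3,69),(6,37),(11,21),(27,9),(51,5),(91,3).
\end{array}$$
The multiplicity $(k+959r)/(r+m)$ of $-m$ is an integer only for $k=137$, $274$, $805$, $833$, $686$, $714$, $567$, $595$. We replace the last six graphs by their complements.
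\end{pf}

In the next two lemmas, $\Gamma$ is a $G$-invariant graph on $G/H$ with parameters from Table \ref{tb:960}. Thus $|H|=27$, and $H$ is a maximal subgroup of a Sylow 3-subgroup $U$.

We regard $G=S(4,3)$ as a group of Lie type with Borel subgroup $B=U\langle\tau\rangle$. The simple roots are $\alpha$ (short) and $\beta$ (long), with reflections $s$ and $t$. The involution $\tau=h_\beta(-1)$ inverts the root group $X_\alpha$ and centralizes $X_\beta$. Since $U/[U,U]\cong X_\alpha\times X_\beta$, there are two possibilities. Either $H$ is the unipotent radical of a maximal parabolic subgroup, or $H$ is the kernel of a linear character $\psi$ of $U$ that is nontrivial on both $X_\alpha$ and $X_\beta$.

\begin{lem}\label{radical}
The group $H$ is not the unipotent radical of a maximal parabolic subgroup.
\end{lem}
\begin{pf}
Suppose that it is the radical of $P$. Then $P$ is the stabilizer of a point $p$ in one of the two generalized quadrangles of order $(3,3)$. The vertices fall into 40 fibres of size 24, one over each point. The fibre $F$ over $p$ is fixed pointwise by $H$, and $P$ is transitive on it.

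The radicals of two collinear points meet in a root group, so the $H$-orbits over the points collinear with $p$ have length 9. Over the other 27 points there are 24 orbits of length 27, which we call long. They are permuted transitively by $P$.

Let $k_0$ be the valency of the graph induced on $F$. Let $\lambda_0$, resp.\ $\mu_0$, denote the number of common neighbours in $F$ of an adjacent, resp.\ non-adjacent, pair in $F$; these may depend on the pair. Then
$$(k_0,\lambda_0,\mu_0)\equiv(k,\lambda,\mu)\pmod 9,$$
$$2k_0-24\le\lambda_0\le k_0-1,\qquad 2k_0-22\le\mu_0\le k_0 .$$

First let $k\ge154$. If $k_0=23$, then $k=392$ and $F$ violates the clique bound $1+k/m=15$. Otherwise these conditions leave
$$(k_0,\lambda_0,\mu_0)=(10,2,4),\ (11,4,7),\ (12,4,6),\ (13,8,7),\ (4,0,3),\ (13,9,12),$$
or $k=392$, $k_0=14$, $\lambda_0\in\{4,13\}$, $\mu_0=6$. The six triples contradict $k_0(k_0-1-\lambda_0)=(23-k_0)\mu_0$. In the last case the same count shows that every vertex has six neighbours with $\lambda_0=4$ and eight with $\lambda_0=13$. The vertices of $F$ with equal closed neighbourhoods in $F$ then form classes of size 9, although $9\nmid24$.

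Now let $k\in\{126,137\}$. Write $k=k_0+9c+27b$, where a vertex of $F$ is joined to $c$ orbits of length 9 and $b$ long orbits. Each long orbit is then joined to exactly $b$ vertices of $F$. The collinearity graph of the quadrangle has eigenvalues $2$ and $-4$. Hence the quotient matrix of the partition into fibres has eigenvalues $k_0+\frac32c-3b$ and $k_0-3c+3b$, and interlacing gives
$$k_0+\tfrac32c-3b\le r,\qquad k_0-3c+3b\ge-m .$$
For $k=126$ the first inequality gives $b\ge2$. Two vertices of $F$ then have at least 27 common neighbours, which is impossible.

For $k=137$ we get $b\ge3$ if $k_0\in\{2,20\}$, and $b\ge2$ if $k_0=11$. Here $\lambda=28$ and $\mu=18$. So two vertices joined to the same long orbit are adjacent, share no other long orbit, and have $\lambda_0=1$. Therefore $b(b-1)\le k_0\le12$, and so $k_0=11$ and $\lambda_0\in\{1,10\}$. The classes of vertices with equal closed neighbourhoods in $F$ have a common size $e$, and a pair with $\lambda_0=1$ shows that $2(e-1)\le1$. Thus $\lambda_0=1$ for all edges. This is impossible with odd valency.
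\end{pf}

\begin{lem}\label{generic}
The group $H$ is not the kernel of a character $\psi$ that is nontrivial on $X_\alpha$ and $X_\beta$.
\end{lem}
\begin{pf}
Suppose that it is, and let $x$ be the vertex $H$.

{\it Step 1: suborbits.} Let $n$ be a monomial element with image $w$ in the Weyl group, and let $U_w=U\cap nUn^{-1}$. Up to conjugacy in $U$, the stabilizer in $U$ of a vertex in $UnU/H$ is the kernel on $U_w$ of the conjugate character $\psi^n$. Its stabilizer in $H$ is the common kernel of $\psi$ and $\psi^n$ on $U_w$. For $w\ne1$ this gives Table \ref{tb:sub}.

\begin{table}[H]
\begin{center}\begin{footnotesize}
\begin{tabular}{|c|c|c|c|c|}
\hline
$w$&Roots of $U_w$&$\psi\neq1$ on&$\psi^n\ne1$ on&Length of $H$-orbits\\
\hline\hline
$s$&$\beta,\ \alpha+\beta,\ 2\alpha+\beta$&$\beta$&$2\alpha+\beta$&9\\
$t$&$\alpha,\ \alpha+\beta,\ 2\alpha+\beta$&$\alpha$&$\alpha+\beta$&9\\
$st$&$\beta,\ \alpha+\beta$&$\beta$&$\alpha+\beta$&27\\
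$ts$&$\alpha,\ 2\alpha+\beta$&$\alpha$&$2\alpha+\beta$&27\\
$sts$&$\beta$&$\beta$&$\beta$&27\\
$tst$&$\alpha$&$\alpha$&$\alpha$&27\\
$stst$&--&--&--&27\\
\hline
\end{tabular}\end{footnotesize}
\caption{\footnotesize Orbits of $H$ on $BwB/H$}\label{tb:sub}
\end{center}
\end{table}

The set $B/H$ consists of the three fixed vertices in $U/H$ and one orbit of length 3. There are two orbits in each of $BsB/H$ and $BtB/H$. The orbits of lengths 3 and 9 are $U$-invariant, because their stabilizers in $U$ are not contained in $H$.

The vertex $x$ has $\delta\in\{0,2\}$ neighbours in $U/H$. Two vertices of $U/H$ have the same neighbours in every $U$-invariant $H$-orbit. Hence 27 divides $k-\mu$ if $\delta=0$, and $k-\lambda-1$ if $\delta=2$. By Table \ref{tb:960},
$$(k,\delta)\in\{(126,0),\ (137,2),\ (392,2)\}.$$

Let the neighbourhood of $x$ contain $\varepsilon$ orbits of length 3, and $a,b,c,c,d,e,h$ orbits from the seven rows of Table \ref{tb:sub}. (The cells of $st$ and $ts$ are inverse to each other.) Then $\varepsilon\le1$ and $a,b\le2$, and
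$$k=\delta+3\varepsilon+9(a+b)+27u,\qquad u=2c+d+e+h .$$
For $w=t$ and $w=sts$ we have $n^2=\tau$, so inversion interchanges the two double cosets $UnU$ and $Un\tau U$ in $BwB$. Since $\Gamma$ is undirected, {\it $b$ and $d$ are even}.

{\it Step 2: eigenvalues.} The group $H$ consists of the identity, two transvections, six further elements of order 3 (with centralizer of order 54) and 18 elements of order 9. From the character table \cite{atlas}, the permutation character on $G/H$ is
\begin{equation}\label{char}
\begin{split}
1&+(5+\overline5)+15_a+15_b+2\cdot24+2\cdot30_a+(30_b+\overline{30_b})\\
&+(40+\overline{40})+2(45+\overline{45})+2\cdot60+2\cdot64+3\cdot81 .
\end{split}
\end{equation}
The character on $G/B$ is $1+15_a+15_b+2\cdot24+81$. So the isotypic components of $15_a$, $15_b$ and $24$ consist of functions on $G/B$. On them the adjacency matrix of $\Gamma$ acts as its quotient matrix
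\begin{align*}
&(\delta+3\varepsilon)I+3aT_s+3bT_t+3c(T_sT_t+T_tT_s)\\
&\qquad+d\,T_sT_tT_s+e\,T_tT_sT_t+\tfrac h3(T_sT_t)^2,
\end{align*}
where $T_s,T_t$ are the two adjacency matrices on the flags of the quadrangle.

On $15_a$ and $15_b$ the pair $(T_s,T_t)$ acts as $(3,-1)$ and $(-1,3)$. The corresponding eigenvalues $\theta_1,\theta_2\in\{r,-m\}$ therefore satisfy
\begin{equation}\label{one}
\begin{split}
p_1&:=b+2c+d=(k-\theta_1)/12-2u,\\
p_2&:=a+2c+e=(k-\theta_2)/12-2u .
\end{split}
\end{equation}
The character 24 corresponds to the 2-dimensional representation in which $T_s$ and $T_t$ have eigenvalues $3,-1$ and $T_sT_t$ has trace 0. Write $T_s=1+2\sigma_1$ and $T_t=1+2\sigma_2$. Then $\sigma_i^2=1$ and $\sigma_1\sigma_2+\sigma_2\sigma_1=-\frac12$, whence
$$T_sT_t+T_tT_s=4(\sigma_1+\sigma_2),\qquad (T_sT_t)^2=-9,$$
$$T_sT_tT_s=3-6\sigma_2,\qquad T_tT_sT_t=3-6\sigma_1 .$$
So the quotient matrix becomes $z+6X\sigma_1+6Y\sigma_2$, where
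$$X=a+2c-e,\qquad Y=b+2c-d,$$
$$z=\delta+3(\varepsilon+a+b+2y-u),\qquad y=c+d+e .$$
Its eigenvalues are $z\pm6\sqrt{X^2-XY/2+Y^2}$. Hence either $X=Y=0$ and $z\in\{r,-m\}$, or
\begin{equation}\label{two}
2z=r-m\quad\text{and}\quad144(X^2-XY/2+Y^2)=(r+m)^2 .
\end{equation}

{\it Step 3: $k=126$.} Here $\varepsilon=0$, $a+b=2$, $u=4$, $p_i\in\{2,4\}$ and $z=6y-6$. Thus $y\in\{0,2\}$. If $y=0$, then $p_1+p_2=2$, a contradiction. If $y=2$, then $X=Y=0$, which forces $c=0$, $d=b$, $e=a$. Now $p_1,p_2\geq2$ gives $a=b=1$, but $b$ is even.

{\it Step 4: $k=392$.} Here $\varepsilon=1$, and $(a,b,u)$ is $(1,0,14)$ or $(2,2,13)$. As $p_1$ is even, (\ref{one}) gives $\theta_1=8$ and $2c+d=4$, so $Y=b+4c-4$. We have $X^2-XY/2+Y^2\in\{0,9\}$ with $Y$ even, which implies $Y=0$ and $X\in\{0,\pm3\}$. Therefore $b=0$ and $a=c=1$. Then $p_2=3+e\in\{4,7\}$, so $X=3-e\in\{2,-1\}$, a contradiction.

{\it Step 5: $k=137$.} Here $\varepsilon=0$, and $(a,b,u)$ is $(0,0,5)$ or $(1,2,4)$.

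In the first case $p_i\in\{0,2\}$, and $z=6y-13$ shows that $y$ is odd. As $d$ and $e$ are even, we get $c=1$ and $d=e=0$. Then $z=-7$ and $X=2$, contrary to (\ref{two}).

In the second case $p_i\in\{2,4\}$, so $e$ is odd, and $z=6y-1$ gives $y\in\{1,3\}$. If $y=1$, then $(c,d,e)=(0,0,1)$, $\theta_1=\theta_2=17$ and $z=5$. If $y=3$, then $X=Y=0$, so $(c,d,e)=(0,2,1)$, $\theta_1=-7$ and $\theta_2=z=17$. The characters $15_a,15_b,24$ thus contribute 54 or 63 to the multiplicity 274 of the eigenvalue 17.

We claim that the eigenvalue $\theta$ on $5+\overline5$ is $-7$. The group $G=O(5,3)$ is transitive on the 80 nonzero singular vectors, and $U$ fixes one of them. This gives a $G$-map $x'\mapsto v_{x'}$ from the vertices onto these vectors. The even functions on the vectors afford $1+15+24$, so by (\ref{char}) the odd functions afford $5+\overline5+30_a$.

Let $S$ be the $40\times40$ matrix of inner products of representative vectors, read in $\{0,\pm1\}$. It has 27 nonzero entries in each row and commutes with the action of $G$ on odd functions. From the traces of $S$ and $S^2$, its eigenvalues on $5+\overline5$ and $30_a$ are $\pm9$ and $\mp3$. So $3I\pm S$ maps onto the component $5+\overline 5$. This yields a $\theta$-eigenvector $\varphi$ of $\Gamma$, constant on $H$-orbits, such that $\varphi(x')=\pm1$ if $v_{x'}=\pm v_x$, $\varphi(x')=\pm\frac13$ if $v_{x'}\not\perp v_x$, and $\varphi(x')=0$ otherwise.

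On $U/H$ we have $\varphi=1$, and on the orbits of length 9 we have $v_{x'}\perp v_x$. Hence $\theta=\sum_{x'\sim x}\varphi(x')\equiv2\pmod9$, which proves the claim.

The character of the eigenspace for 17 is rational. By (\ref{char}), the remaining 220 or 211 dimensions are therefore of the form $80i+64j+81l+30l'$ with $i\le1$ and $j\le2$. Reducing modulo 3 gives $(i,j)=(0,1)$ or $(1,2)$. But none of $156,147,12,3$ has the form $81l+30l'$ with $l,l'\ge0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $v>600$, so that the vertex stabilizer $H$ has order at most 43. For
$$|H|=1,\ 2,\ 9,\ 10,\ 16,\ 18,\ 30,\ 32,\ 36,\ 40$$
the number $v-1$ is one of the primes $25919$, $12959$, $2879$, $2591$, $1619$, $1439$, $863$, $809$, $719$, $647$, so Lemma \ref{prime} applies. The group $G$ has no element, and hence no subgroup, of order 15. Lemmas \ref{params}, \ref{radical} and \ref{generic} exclude $|H|=27$. The remaining divisors of 25920 are $3,4,5,6,8,12,20,24$, and they give the stated orders.

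For sharpness, let $V$ be the symplectic space $\F_3^4$, and give $V\oplus V$ the hyperbolic quadratic form $Q(x_1,x_2)=\langle x_1,x_2\rangle$. By Witt's theorem, $G$ is transitive on the 1080 points with $Q=1$. Orthogonality on these points defines the graph $NO^+(8,3)$, which is an SRG$(1080,351,126,108)$ \cite[Section 3.1]{bvm}.
\end{pf}

\subsection{SRGs from $S(2n,3)$}

The vertices of $NU(2n,3)$ are the non-isotropic points of a nondegenerate Hermitian space of dimension $2n$ over $\F_9$. Two of them are adjacent if they span a tangent line. For $n\geq 2$ this graph is strongly regular (see \cite{ips}), with
\begin{equation}\label{nu}
\begin{array}{ll}
v=3^{2n-1}(3^{2n}-1)/4,&k=(3^{2n-1}+1)(3^{2n-2}-1),\\[2pt]
\lambda=4\cdot3^{4n-5}-2\cdot3^{2n-2}-2,&\mu=4\cdot3^{2n-3}(3^{2n-2}-1).
\end{array}
\end{equation}
For $n\ge3$, Ihringer, Pavese and Smaldore \cite{ips} obtained other graphs with these parameters by switching on a small set of vertices. Our modification preserves a transitive group. As in Godsil--McKay switching \cite{gm}, it conjugates the adjacency matrix by a block-diagonal orthogonal matrix.

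Let $V$ be the symplectic space $\F_3^{2n}$. The algebra $M_2(\F_3)$ acts from the right on pairs $x=(x_1,x_2)\in V^2$. Put
$$x^*y=\begin{pmatrix}\langle y_1,x_2\rangle&\langle y_2,x_2\rangle\\ \langle x_1,y_1\rangle&\langle x_1,y_2\rangle\end{pmatrix},\quad
i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad j=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
With a bar denoting the adjugate matrix, we have $y^*x=\overline{x^*y}$ and $(xg)^*(yg')=\bar g(x^*y)g'$. We call $x$ hyperbolic if $\langle x_1,x_2\rangle=1$, that is, if $x^*x=1$. In that case $x(x^*y)$ is the orthogonal projection of $y$ on the hyperbolic line spanned by $x_1,x_2$.

Every $z\in M_2(\F_3)$ is uniquely $a+bj$ with $a,b\in\F_9=\F_3[i]$, and $\det z=N(a)+N(b)$, where $N$ is the norm. The $a$-component $h(x,y)$ of $x^*y$ is a nondegenerate Hermitian form on $V^2$. The non-isotropic points correspond to the classes $xC$, where $x$ is hyperbolic and $C=\langle i\rangle$. Two distinct classes $xC,yC$ are adjacent in $NU(2n,3)$ exactly when $N(h(x,y))=1$.

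The quaternion group $Q=\langle i,j\rangle$ is normal in $GL(2,3)$, with quotient $S_3$. The matrices of determinant $-1$ form three cosets $K_0,K_1,K_2$ of $Q$. Here $K_0=(1+i)Q$ consists of those with $a=0$ or $b=0$, and $N(a)=1$ on $K_1\cup K_2$. For $T\subseteq\{0,1,2\}$ let
$$S_T=\{z:\det z\ne-1,\ N(a)=1\}\cup\bigcup_{t\in T}K_t .$$
This set is invariant under the bar and under multiplication by $C$ on both sides. Let $\Gamma_n(T)$ be the graph in which distinct classes $xC,yC$ are adjacent if $x^*y\in S_T$. The group $S(2n,3)$ acts transitively on it, and $\Gamma_n(\{1,2\})=NU(2n,3)$.

\begin{tm}\label{twist}
For every $n\ge2$, the graph $\Gamma_n(\{0,1\})$ is strongly regular with parameters {\rm(\ref{nu})}, and it is not isomorphic to $NU(2n,3)$.
\end{tm}
\begin{pf}
{\it Strong regularity.} A hyperbolic line $\ell$ carries six mutually non-adjacent vertices. They form three pairs $xQ$, which we call axes. Right multiplication by a fixed $\rho\in SL(2,3)$ of order 3 orders the axes cyclically. This orients the plane $W_\ell$ of real functions on the six vertices that are constant on axes and have sum zero. Let $R_\theta$ rotate every $W_\ell$ through $\theta$ and fix the orthogonal complement of these planes pointwise.

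Let $M$ be the $6\times6$ block of the adjacency matrix $A_T$ of $\Gamma_n(T)$ belonging to two lines $\ell\ne\ell'$. The value $\det x^*y$ is constant on this block.

If it is 1, adjacency means $x^*y\in C$. So $M$ is a permutation matrix that maps axes to axes and preserves their cyclic order. If it is 0, then either $M=0$, or $\{N(a),N(b)\}=\{1,2\}$ throughout. Multiplication by $j$ interchanges $N(a)$ and $N(b)$, so in the latter case every vertex is adjacent to exactly one vertex of each axis of the other line. Then $MW_{\ell'}=0$ and $M^\top W_\ell=0$. In all these cases $R_\theta MR_\theta^{-1}=M$.

If the determinant is $-1$, then $M=\sum_{t\in T}M_t$, where $M_t$ records the condition $x^*y\in K_t$. The matrix $M_t$ joins the axes of $\ell$ to those of $\ell'$ according to a bijection that reverses the cyclic order. Hence $M_t=\frac13J+M_t'$, where $M'_t$ maps $W_{\ell'}$ to $W_\ell$ and vanishes on $W_{\ell'}^\perp$, and
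\begin{equation}\label{rot}
R_\theta M_tR_\theta^{-1}=\tfrac13J+R_{2\theta}M_t' .
\end{equation}
On functions constant on axes, $R_{2\pi/3}$ is the permutation induced by $\rho^{\pm1}$. Conjugation by $\rho$ permutes $K_0,K_1,K_2$ cyclically. Therefore one of $R_{\pm2\pi/3}$ conjugates $A_{\{1,2\}}$ to $A_{\{0,1\}}$. Since it fixes the all-one vector, $\Gamma_n(\{0,1\})$ has parameters (\ref{nu}).

{\it Non-isomorphism.} For a triangle, let $\nu$ be the number of vertices equal or adjacent to each of its three vertices. Put
$$L=3^{4n-7},\qquad Z=3^{2n-2}(3^{2n-3}-2).$$
In a nondegenerate Hermitian space of odd dimension $d$ over $\F_9$, there are $3^{d-1}(3^d-2)$ vectors of norm 0 and $3^{d-1}(3^d+1)$ of each nonzero norm.

Represent a triangle of $NU(2n,3)$ by vectors $x,x',x''$ of norm 1 with $h(x,x')=h(x,x'')=1$, and let $\gamma=h(x',x'')\in C$. Represent a vertex counted by $\nu$ by a vector $w$ of norm 1 with $h(x,w)=1$. There are 16 admissible values of $(h(x',w),h(x'',w))$.

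If $\gamma\ne1$, the Gram determinant $\gamma+\bar\gamma-2$ is nonzero. Each admissible value then contributes one of the above numbers with $d=2n-3$, so $\nu\equiv3^{2n-4}\pmod{3^{2n-3}}$.

If $\gamma=1$, then $p=x'-x$ and $p'=x''-x$ span a totally isotropic subspace of $x^\perp$, and $w-x$ is a vector of norm 0 in $x^\perp$. Suppose that $p,p'$ are independent. The value $(1,1)$ contributes $L-2\cdot3^{2n-2}$ and each of the other 15 contributes $L$, so $\nu=Z+7L$. Suppose that they are dependent. Then $h(p,w)=0$ contributes $Z$, and each admissible nonzero value of $h(p,w)$ contributes $9L$. The admissible values lie on two distinct circles through 0 in $\F_9$, so at most one of them is nonzero. Altogether, in $NU(2n,3)$,
\begin{equation}\label{values}
3^{2n-3}\nmid\nu\quad\text{or}\quad\nu-Z\in\{0,7L,9L\}.
\end{equation}

Now consider $\Gamma_n(\{0,1\})$ and put $S=S_{\{0,1\}}$. Take $x$ hyperbolic and $p=(0,p_0)$, with $p_0\ne0$ orthogonal to $x_1,x_2$. Then $x,x+p,x-p$ represent a triangle. For a hyperbolic $w$ put $z_0=w^*x$ and $z_1=w^*p$; the first column of $z_1$ is zero. The vertex $wC$ is counted by $\nu$ if and only if $z_0,z_0\pm z_1\in S$.

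We have $z_1=0$ exactly when $h(w,p)=0$. The number of $w$ with $z_1=0$ and given $z_0$ depends only on $\det z_0$. The sets $S$ and $S_{\{1,2\}}$ contain equally many matrices of each determinant. So these $w$ contribute $Z$ vertices, as they do in $NU(2n,3)$.

Each pair $(z_0,z_1)$ with $z_1\ne0$ arises from $3^{2n-3}\cdot3^{2n-4}=L$ hyperbolic pairs $w$. Indeed, the projections of $w_1,w_2$ on $\{x_1,x_2\}^\perp$ are subject to one and two independent linear conditions, in a suitable order.

Consider the affine lines $z_0+\F_3z_1\subseteq S$ with $z_1\neq0$ having zero first column. Since $0\notin S$, left multiplication by $C$ permutes them freely, so their number is $4e$ for some $e$. The line $\{{\rm diag}(1,c):c\in\F_3\}$ is one of them, since ${\rm diag}(1,-1)\in K_0$ and ${\rm diag}(1,0)$ has $a=-1$. Thus $e\ge1$. Each line gives six pairs $(z_0,z_1)$, and each vertex has four representatives. Hence $\nu=Z+6eL$, which violates (\ref{values}).
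\end{pf}

By Theorem \ref{old}, $\Gamma_2(\{0,1\})$ is the SRG$(540,224,88,96)$ discovered in \cite{crs}. For $n=2$ the rotation through $\pi/2$ can be used as well. Partition the 540 vertices into 45 classes of size 12, each carried by a pair of hyperbolic lines $\{\ell,\ell^\perp\}$.

\begin{tm}\label{trsat}
Let $t\in\{0,1,2\}$. Adding to $\Gamma_2(\{t\})$ all edges within the $45$ classes gives an {\rm SRG}$(540,187,58,68)$ on which $G$ acts transitively.
\end{tm}
\begin{pf}
Let $x,x'$ be hyperbolic pairs spanning $\ell,\ell^\perp$. Projecting a hyperbolic $y$ on both lines gives $\det x^*y+\det x'^*y=1$. If $yC$ lies in another class, both projections are nonzero, and the determinants are $1,0$ in some order or $-1,-1$. By the description of the blocks above, $yC$ has $1+3$ or $2+2$ neighbours in the class of $\ell$. It has none in its own class. So the new graph has valency $11+44\cdot4=187$. On the functions constant on classes, its other eigenvalue is $11-4=7$.

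Let $D$ be the $(0,1)$-matrix of the relation $\det x^*y=-1$, and let $T=\{0,1,2\}\setminus\{t\}$. From (\ref{rot}) and $\sum_tM_t=J$ we get
$$R_{\pi/2}A_TR_{\pi/2}^{-1}=A_{\{t\}}+\tfrac13D .$$
The relation $D$ depends only on the classes, so $D$ annihilates the space of functions with sum zero on every class. On this space $A_{\{t\}}$ therefore has the eigenvalues $8,-16$ of $NU(4,3)$. The added edges lower them to $7,-17$, and (\ref{basic}) gives the parameters.
\end{pf}

\section{SRGs from orthogonal arrays}\label{arrays}

For integers $q\ge2$ and $\alpha\ge1$, let ${\mathcal P}(q,\alpha)$ be the parameter set
$$\begin{array}{ll}
v=q^2\alpha\bigl((q+1)\alpha-1\bigr),&k=(q\alpha-1)\bigl((q+1)\alpha+1\bigr),\\[2pt]
\lambda=\alpha\bigl((q+1)\alpha-1\bigr)-2,&\mu=\alpha\bigl((q+1)\alpha+1\bigr).
\end{array}$$
These are the parameters of the point graph of a pg$(q\alpha-1,(q+1)\alpha,\alpha)$, and for $\alpha=1$ of a GQ$(q-1,q+1)$. Both parameter sets first realized in \cite{crs} belong to this series:
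$${\mathcal P}(6,1)=(216,40,4,8),\qquad{\mathcal P}(3,4)=(540,187,58,68).$$

The construction below is a variant of the method of Wallis \cite{wallis}, Fon-Der-Flaass \cite{fdf} and Muzychuk \cite{muz}, in which copies of an affine design are joined along the blocks of another design. Fickus and Jasper \cite{fj} combined small equiangular tight frames along large designs in a similar way. Golubyatnikov \cite{gol} recently used generalized Hadamard matrices over $\Z_3$ to iterate graphs of negative Latin square type.

For our parameters, a direct application of this method would need a Steiner system that fails the divisibility conditions. We avoid this by allowing blocks that are not complete graphs.

\begin{defi}\label{piece}
Fix $q$, and let $e$ be a multiple of $q$. A piece of level $e$ over a $(q+1)(e-1)$-regular graph $X$ is a graph on $V(X)\times\{1,\dots,e\}$ with the following properties.
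\begin{enumerate}
\item A vertex over $x$ has $e/q$ neighbours over $y$ if $x$ and $y$ are adjacent in $X$, and none otherwise.
\item On the functions with sum zero on every fibre, all eigenvalues lie in $\{(q-1)e/q,\ -(q+1)e/q\}$.
\end{enumerate}
\end{defi}

An orthogonal array on a $c$-set $\Phi$ is a family of maps $\phi_i:\Phi\to\{1,\dots,e_i\}$, called columns, that are uniformly distributed and pairwise independent. The numbers $e_i$ are its levels. The array is saturated if $\sum(e_i-1)=c-1$.

\begin{tm}\label{glue}
Let $c=q\alpha$ and $w=(q+1)(c-1)+1$. Suppose that there is a saturated orthogonal array on $c$ elements. Suppose also that the edges of $K_w$ are partitioned into graphs $X$, each carrying a piece, so that at every point the levels of the pieces through it are the levels of the array, with multiplicities. Then there is a strongly regular graph with parameters ${\mathcal P}(q,\alpha)$.
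\end{tm}
\begin{pf}
At each point $x$, assign bijectively to the graphs $X$ through $x$ columns $\phi_{x,X}$ of the right level. Take $V(K_w)\times\Phi$ as vertex set and make every fibre $\{x\}\times\Phi$ a clique. If the edge $xy$ belongs to $X$, join $(x,p)$ to $(y,p')$ when $(x,\phi_{x,X}(p))$ and $(y,\phi_{y,X}(p'))$ are adjacent in the piece over $X$.

Every vertex has $\alpha$ neighbours in every other fibre. So the valency is $c-1+\alpha(w-1)$, and the other eigenvalue on functions constant on fibres is $c-1-\alpha=(q-1)\alpha-1$.

Let $f$ be an eigenfunction of the piece over $X$, of level $e$, with eigenvalue $\theta$ and with sum zero on every fibre. Define $\tilde f(y,p)=f(y,\phi_{y,X}(p))$ for $y\in V(X)$, and $\tilde f=0$ elsewhere. By independence, $\tilde f$ has sum zero on each level set of every other column at $y$. Hence the edges coming from other pieces contribute nothing when the adjacency matrix is applied to $\tilde f$. It follows that $\tilde f$ is an eigenfunction with eigenvalue $c\theta/e-1$, which is $(q-1)\alpha-1$ or $-(q+1)\alpha-1$.

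As the array is saturated, the functions $\tilde f$ span all functions with sum zero on every fibre. So the graph is strongly regular, and (\ref{basic}) gives its parameters.
\end{pf}

\subsection{Construction of SRGs with new parameters}

\begin{lem}\label{cyclic}
Let $q$ be an odd prime power and $t\ge q$. There is a piece of level $q$ over a graph $X_t$ with $qt$ vertices, and $X_q=K_{q^2}$.
\end{lem}
\begin{pf}
Let $\Delta=\{0,\pm1,\dots,\pm\frac{q-1}2\}\subseteq\Z_t$, and choose a bijection $d:\Delta\to\F_q$ with $d(-i)=-d(i)$. Let $X_t$ have vertex set $\Z_t\times\F_q$, with distinct vertices $(i,y),(i',y')$ adjacent if $i'-i\in\Delta$. It is $(q^2-1)$-regular. Over such an edge, join $(i,y,z)$ to $(i',y',z')$, where $z,z'\in\F_q$, if
$$z'-z=d(i'-i)(y+y').$$
Let $\chi$ be a nontrivial additive character of $\F_q$. On functions of the form $f(i,y)\chi(z)$ the adjacency matrix acts as $E-I$, where $E$ has entry $\chi(d(i'-i)(y+y'))$ if $i'-i\in\Delta$, and 0 otherwise. The entry of $E^2$ in position $((i,y),(i'',y''))$ is
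$$\sum_{i'}\sum_{y'}\chi\bigl(d(i'-i)(y+y')+d(i''-i')(y'+y'')\bigr).$$
The inner sum vanishes unless $d(i'-i)=d(i'-i'')$, that is, unless $i=i''$. In that case the entry equals $q\sum_{u\in\F_q}\chi(u(y-y''))$. Hence $E^2=q^2I$, and the eigenvalues are $-1\pm q$.
\end{pf}

For $t=q$ this is a classical antipodal cover of $K_{q^2}$ (see \cite[Section 12.5]{bcn}). The pieces with $t>q$ are what removes the divisibility obstruction.

\begin{lem}\label{six}
For $q=3$ there are pieces of level $6$ over a graph with $36$ vertices and over $K_{21}$.
\end{lem}
\begin{pf}
In the model of \cite{cps}, the vertices of the SRG$(216,40,4,8)$ fall into 36 classes of size 6, indexed by the symplectic subquadrangles of the Hermitian surface $H(3,4)$. A vertex has two neighbours in each of the 20 classes whose subquadrangle meets its own in six points, and no other neighbours \cite[proof of Theorem 3.5]{cps}. The eigenvalues are $4$ and $-8$, so this graph is the first piece.

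For the second, take the rank 3 graph SRG$(126,45,12,18)$ of $U(4,3)$, with eigenvalues $3,-9$ and permutation character $1+35+90$. A subgroup $L(3,4)$ has permutation character $1+21+140$ \cite{atlas}, so it is transitive on the vertices. Its vertex stabilizer has order 160, and is therefore a subgroup $2^4{:}D_{10}$ of a parabolic subgroup $2^4{:}A_5$.

This gives 21 blocks of size 6. The stabilizer of a block is 2-transitive on it, and the stabilizer of a vertex is transitive on the other 20 blocks. So $45=20a$ or $45=20a+5$, where $a$ is the number of neighbours of a vertex in another block. Hence $a=2$ and the blocks are cliques. Deleting the edges within blocks, as in \cite{brouwer}, leaves the eigenvalues $4,-8$ on the functions with sum zero on every block.
\end{pf}

We use the following case of \cite[Theorem 1.2]{bklo}. For each $l$ there are $\eta>0$ and $w_0$ with this property: a graph on $w\ge w_0$ vertices with minimum degree at least $(1-\eta)w$ decomposes into copies of $K_l$, provided that $l-1$ divides all degrees and $\binom l2$ divides the number of edges.

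\begin{tm}\label{series}
\begin{enumerate}
\item Let $q$ be a prime power. For all sufficiently large $j$, a strongly regular graph with parameters ${\mathcal P}(q,q^j)$ exists if and only if $q$ is odd.
\item For all sufficiently large $j$, a strongly regular graph with parameters ${\mathcal P}(3,2\cdot3^j)$ exists.
\end{enumerate}
\end{tm}
\begin{pf}
1. The least eigenvalue of a graph with parameters ${\mathcal P}(q,\alpha)$ has multiplicity $\frac12(q-1)(q\alpha-1)((q+1)\alpha-1)$. This is not an integer if $q$ and $\alpha$ are even.

Let $q$ be odd and $j\ge1$, so that $c=q^{j+1}$ and $w=q(q^{j+1}+q^j-1)$. The parallel classes of hyperplanes in $AG(j+1,q)$ form a saturated array with $u=(c-1)/(q-1)$ columns of level $q$. The graph $K_w$ has valency $(q^2-1)u$.

Delete from $K_w$ the edges of one copy of $X_{2q-1}$. All degrees remain divisible by $q^2-1$, and they are at least $w-q^2$. The number of remaining edges is
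$$\frac{q(q^2-1)}2\left(\frac wq\,u-(2q-1)\right).$$
This is divisible by $\binom{q^2}2$, because $w/q\equiv-1$ and $u\equiv1\pmod q$. For large $j$ the remaining graph therefore decomposes into copies of $X_q=K_{q^2}$. Every point then lies in exactly $u$ graphs of the partition, and Lemma \ref{cyclic} and Theorem \ref{glue} apply.

2. Here $c=6\cdot3^j$ and $w=24\cdot3^j-3$. There is a saturated array with one column of level 6 and $3(3^j-1)$ columns of level 3. This is clear for $j=0$. For the induction step, take a generalized Hadamard matrix $D$ of order $c$ over $\Z_3$, namely a Kronecker product of those of orders 6 and 3 \cite{butson}. On $\Phi\times\Z_3$, keep the old columns and add the $c$ columns $(p,z)\mapsto z+D(p,i)$.

For large $j$, the number $w$ is a sum of terms equal to 21 or 36. So the points of $K_w$ can be covered by vertex-disjoint copies of the two 20-regular base graphs of Lemma \ref{six}. After deleting their edges, we are left with a regular graph of valency $w-21=8\cdot3(3^j-1)$. It has $12w(3^j-1)$ edges, a multiple of 36. For large $j$ it decomposes into copies of $X_3=K_9$, and Theorem \ref{glue} applies.
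\end{pf}

\begin{rem}
Theorem \ref{main} does not settle the classification for all $v$. The graphs of order $1080$ are not classified, and the seven larger orders remain undecided. We have also not extended the classification for $O^+(6,2)$ given in {\rm\cite{crs}}.

Theorem \ref{series} gives no explicit bound on $j$, so it does not decide small cases such as ${\mathcal P}(3,3)=(297,104,31,39)$. The graphs of Theorem \ref{trsat}, with the edges within classes deleted, are pieces of level $12$ over $K_{45}$. Our argument does not extend them to ${\mathcal P}(3,4\cdot3^j)$, because $45$ does not divide $w=48\cdot3^j-3$ for $j\ge1$.
\end{rem}

\end{document}
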